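\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\No}{No}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\KL}{KL}

\title{\bf Optimal Gaussian Data Augmentation for Categorical Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

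\begin{document}
\maketitle

\begin{abstract}
Gibbs samplers for probit and logistic regression usually add latent variables that make the coefficients conditionally Gaussian. The two standard constructions, Albert--Chib and P\'olya-Gamma, mix slowly when one class is rare, and it is natural to look for better latent variables. We prove that essentially none exist. For every design, response vector and Gaussian prior, the Dirichlet form of any exact Gaussian augmentation is at most $3$ times that of Albert--Chib in the probit model. In the logit model it is at most $CL^3$ times that of P\'olya-Gamma, where $L$ is logarithmic in the sample size and the prior scale. These factors are free of the dimension, and they limit the possible gain in the spectral gap and in the effective sample size of every function. For logit, some logarithmic factor is necessary, and P\'olya-Gamma is exactly optimal for one linear statistic. In the infinitely imbalanced regime with covariates, every exact Gaussian augmentation has spectral gap $O\{(\log n)^2/n\}$. The reason is that each Gaussian conditional must fit under the tails of the posterior, and those tails reflect all $n$ observations even when the bulk reflects only a few.
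\end{abstract}

\section{Introduction}

Much of Bayesian computation for categorical data rests on one device. Latent variables $\omega$ are chosen so that the regression coefficients $\theta$ are Gaussian given $\omega$, and the two blocks are sampled in turn. The resulting chain needs no tuning and fits easily into larger Gaussian hierarchies. A posterior admits many such representations. Well-known examples are due to \citet{AC} for the probit link and to \citet{HH} and \citet{PSW} for the logit link. Choosing a good representation has long been regarded as an art \cite{vDM}.

\citet{JSPD} showed that the choice deserves attention when the data are imbalanced. For an intercept-only model with one success in $n$ trials, they bounded the conductance of the Albert--Chib and P\'olya-Gamma samplers by $n^{-1/2}$, up to logarithms. They traced the problem to steps that shrink much faster than the posterior does. The theory for these two samplers has since been sharpened. \citet{LZ} and \citet{AZ} proved mixing time upper bounds for general designs, which are of order $n$ up to logarithms in this example. The latter authors also proved a lower bound of order $n/\log n$ for Albert--Chib in an intercept-only model. Remedies have been proposed that add a Metropolis correction \cite{DJD} or a parameter expansion step \cite{ZFW}.

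All of these results concern particular latent variables. They leave open whether the slow mixing is a flaw of two constructions or a limit of the method. The optimality results we know of address narrower questions. \citet{HM} identify the best parameter expansion, within a natural family, of a \emph{given} augmentation. In optimization, the bound of \citet{JJ} is the sharpest quadratic tangent bound for a single logistic term \cite{dLL}, and it is closely related to the P\'olya-Gamma representation \cite{DR}. We know of no earlier result that compares the efficiency of a sampler with that of all Gaussian augmentations of the same posterior.

This article gives such a comparison. The competing latent variables may take values in any standard Borel space, may couple the observations, and may be tailored to the data at unlimited computational cost. Even so, they cannot improve on Albert--Chib by more than a factor of $3$, or on P\'olya-Gamma by more than a polylogarithmic factor. The comparison is an inequality between operators, so it covers all test functions at once, and it holds for every finite data set.

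Section 2 works out the simplest case. Section 3 states the main results and explains why they hold. Section 4 applies them to imbalanced regression, parameter expansion and multinomial data, and Section 5 discusses their scope. The proofs are in the Appendix.

\section{Motivating example}\label{sec:example}

Consider the model of \cite{JSPD}: one success in $n>2$ trials, log odds $\theta$, and prior $\No(0,B)$. The posterior density is proportional to
\[
e^{\beta\theta}\,e^{-\theta^2/(2B)}\sech^n(\theta/2),\qquad \beta=1-n/2 .
\]
Apart from $e^{\beta\theta}$ this is an even function, so $\E e^{-2\beta\theta}=1$. Now let $\omega$ be any latent variable for which $\theta\mid\omega\sim\No(\mu,\Sigma)$. Jensen's inequality gives
\[
1=\E\exp(-2\beta\mu+2\beta^2\Sigma)\ge\exp(-2\beta\,\E\theta+2\beta^2\,\E\Sigma),
\qquad\text{so}\qquad \E\Sigma\le \E\theta/\beta .
\]
The P\'olya-Gamma scheme has $\mu=\beta\Sigma$, and so attains equality. No Gaussian augmentation takes larger steps in mean square. Yet $\E\theta/\beta=O(\log n/n)$, while the posterior variance is at least of order $1/\log n$ (Appendix~\ref{app:imb}). The mismatch between step size and posterior width found in \cite{JSPD} is therefore unavoidable here.

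This argument uses an exact symmetry and controls one linear function. The main task is to obtain a similar conclusion for every function of $\theta$, in any dimension and without the symmetry.

\section{Theory results}

\subsection{Gaussian augmentation and its efficiency}

Let $X$ be an $n\times p$ matrix with nonzero rows $x_i^\T$, and let $o_1,\dots,o_n$ be known offsets. The responses $y_i\in\{0,1\}$ are independent given $\theta$, with
\begin{equation}\label{eq:model}
\Pp(y_i=1\mid\theta)=\Phi(t_i)\ \text{ or }\ \frac{e^{t_i}}{1+e^{t_i}},\qquad
t_i=t_i(\theta)=x_i^\T\theta+o_i,\qquad \theta\sim\No(b,B),
\end{equation}
where $B$ is positive definite. Binomial counts are handled by repeating rows. Write $\Pi$ for the posterior, and put
\[
Q=B^{-1},\qquad \rho=\lmax(XBX^\T),\qquad L=\log\{n(e+\rho)\}.
\]
From now on the data are fixed, and expectations refer to $\Pi$ and the latent variables.

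\begin{definition}
A \emph{Gaussian augmentation} of $\Pi$ is a random pair $(\theta,\omega)$, with $\omega$ in a standard Borel space, such that
\[
\theta\sim\Pi,\qquad \theta\mid\omega\sim\No\{\mu(\omega),\Sigma(\omega)\}.
\]
The covariance $\Sigma(\omega)$ may be singular. The associated kernel $\cP$ draws $\omega$ given the current $\theta$, and then a new $\theta$ given $\omega$.
\end{definition}

The Albert--Chib kernel $\cP_\AC$ uses independent $\omega_i\sim\No(t_i,1)$, truncated to be positive if $y_i=1$ and negative otherwise. It has $\Sigma=(Q+X^\T X)^{-1}$. The P\'olya-Gamma kernel $\cP_\PG$ uses independent $\omega_i\sim\PG(1,t_i)$ and has $\Sigma=(Q+\sum_i\omega_ix_ix_i^\T)^{-1}$.

Every data augmentation kernel is reversible and positive semidefinite on $L^2(\Pi)$ \cite{LWK}. Its \emph{Dirichlet form} is
\[
\cE_\cP(f)=\langle f,(I-\cP)f\rangle=\E\var\{f(\theta)\mid\omega\},
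\]
which is half the mean squared change of $f$ in one stationary step. It determines the spectral gap $\delta(\cP)$ and the integrated autocorrelation time $\tau_\cP(f)$, the number of iterations per effective draw of $f$, through
\begin{equation}\label{eq:var}
\delta(\cP)=\inf_f\frac{\cE_\cP(f)}{\var f},\qquad
\tau_\cP(f)+1=\frac{2}{\var f}\,\sup_{g\in L^2(\Pi)}\{2\cov(f,g)-\cE_\cP(g)\}.
\end{equation}
Both formulas follow from the spectral theorem. Taking $g$ proportional to $f$ gives
\begin{equation}\label{eq:taulow}
\tau_\cP(f)+1\ge 2\var f/\cE_\cP(f).
\end{equation}
A larger Dirichlet form thus means a better sampler, as in the ordering of Peskun and Tierney \cite{Tie}.

\subsection{Main results}

The first two theorems hold for all $n,p,X,y,b,B$ and all offsets.

\begin{theorem}\label{thm:probit}
For the probit link, every Gaussian augmentation satisfies
\[
\cE_\cP(f)\le 3\,\cE_\AC(f)\qquad\text{for all }f\in L^2(\Pi).
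\]
\end{theorem}

\begin{theorem}\label{thm:logit}
There is a universal constant $C$ such that, for the logit link, every Gaussian augmentation satisfies
\[
\cE_\cP(f)\le CL^3\,\cE_\PG(f)\qquad\text{for all }f\in L^2(\Pi).
\]
\end{theorem}

The factor $L$ does not involve the responses, the prior mean or the offsets, and the dimension enters only through $\rho$. Substituting into \eqref{eq:var} gives the following.

\begin{corollary}\label{cor:eff}
Let $(\cP_*,K)$ be $(\cP_\AC,3)$ for probit and $(\cP_\PG,CL^3)$ for logit. For every Gaussian augmentation and every nonconstant $f\in L^2(\Pi)$,
\[
\delta(\cP)\le K\delta(\cP_*),\qquad \tau_{\cP_*}(f)+1\le K\{\tau_\cP(f)+1\}.
\]
\end{corollary}

The corollary also covers random-scan samplers that mix the Gaussian draw of $\theta$ with arbitrary reversible updates of $\omega$ at fixed $\theta$. On functions of $\theta$ alone, their Dirichlet form is at most $\cE_\cP$, and \eqref{eq:var} applies on the joint space.

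The next result shows that the factor in Theorem~\ref{thm:logit} can be replaced by $1$ for a particular function, but cannot be replaced by a constant in general.

\begin{theorem}\label{thm:sharp}
Consider the logit link.
\begin{enumerate}
\item[(i)] Suppose the offsets are zero. Put $\beta=Qb+\sum_i(y_i-\frac12)x_i$ and $f(\theta)=\beta^\T\theta$. Then every Gaussian augmentation satisfies
$\cE_\cP(f)\le\cE_\PG(f)=\E f(\theta)$.
\item[(ii)] There are a universal $c>0$ and a sequence of models with $p=1$ and $L\to\infty$, each with a Gaussian augmentation for which $f(\theta)=\theta$ satisfies $\cE_\cP(f)\ge cL\,\cE_\PG(f)$.
\end{enumerate}
\end{theorem}

\subsection{Intuition}

An exact augmentation writes the posterior as a mixture of Gaussians with nonnegative weights. No cancellation is possible, so the tails of the components must fit under the tails of the posterior. A Gaussian is also symmetric about its mean. A steep tail on \emph{either} side therefore limits its variance.

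Suppose observation $i$ is classified correctly with a large margin $|t_i|$. It contributes almost nothing to the curvature of the log posterior in the bulk. However, the likelihood falls quickly once $t_i$ changes sign, so the hyperplane $t_i=0$ acts as a wall. For probit, the log likelihood is quadratic beyond the wall. This forces a conditional precision of order one along $x_i$, however distant the wall is. For logit, the log likelihood is linear beyond the wall. Reaching the mirror point $-t_i$ costs about $|t_i|$ in log posterior density, and about $t_i^2/\sigma^2$ under a Gaussian of variance $\sigma^2$. This forces a precision of order $1/|t_i|$. These are the precisions that the two standard samplers use. With imbalanced data there are about $n$ such walls.

Two difficulties arise for logit. First, the constraints from different walls must add up with no loss in the dimension. A transport inequality provides this. Second, the resulting bound on $\Sigma(\omega)$ holds only with high probability, whereas a slowly mixing function may be supported on a very rare set. We deal with this by conditioning on artificial observations whose likelihood is Gaussian in $\theta$ and whose precision depends on the margins. Conditioning preserves both the logistic form of the posterior and the Gaussian form of the augmentation. The high probability bound can therefore be applied afresh in every region of the parameter space.

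Conditioning on artificial Gaussian observations is borrowed from stochastic localization \cite{Eld}. Relating a two-block sampler to a Poincar\'e inequality by smoothing is in the spirit of analyses of the proximal sampler \cite{CCSW}.

\section{General imbalanced data applications}

\subsection{Binary regression}

We use the infinitely imbalanced regime of \citet{Owen}. Fix $p,b,B$ and constants $r,k$. Assume that the offsets are zero, that $x_{i1}=1$ and $|x_i|\le r$ for all $i$, and that $\sum_iy_i\le k$. In this section $\lesssim$ hides constants that depend only on $p,b,B,r,k$, and $n$ is large.

\begin{theorem}\label{thm:imb}
In this regime the following hold.
\begin{enumerate}
\item[(i)] There is a linear function $f$ such that every Gaussian augmentation satisfies
\[
\delta(\cP)\le\frac{\cE_\cP(f)}{\var f}\lesssim\frac{(\log n)^2}{n}\quad\text{for logit},\qquad
\delta(\cP)\le\frac{\cE_\cP(f)}{\var f}\lesssim\frac{\log n}{n}\quad\text{for probit}.
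\]
\item[(ii)] If also $X^\T X\succeq (n/r)I$, then for either link every Gaussian augmentation and every $a\ne0$ satisfy
\[
\cE_\cP(a^\T\theta)/\var(a^\T\theta)\lesssim(\log n)^3/n .
\]
\end{enumerate}
\end{theorem}

By \eqref{eq:taulow}, the number of iterations per effective draw is at least $n$ up to logarithms. Under (ii) this is true of every regression coefficient. The power of $n$ cannot be improved: here $\rho\lesssim n$, and the standard samplers mix in $O(\rho)$ steps up to logarithms \cite{LZ,AZ}.

\subsection{Parameter expansion}

Parameter expansion inserts a move $\omega\to\omega'$ between the two draws, reversible for the marginal law of $\omega$ \cite{LW,HM}. Such a sampler is not in general a Gaussian augmentation, but Theorem~\ref{thm:imb} shows what the extra move has to accomplish.

\begin{corollary}\label{cor:px}
Assume the conditions of Theorem~\ref{thm:imb}(ii). If the inserted move satisfies $a^\T\mu(\omega')=a^\T\mu(\omega)$ almost surely for some $a\neq0$, then the expanded sampler has spectral gap $\lesssim(\log n)^3/n$.
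\end{corollary}

For example, adding a common constant to the Albert--Chib latent variables moves $\mu$ along one fixed direction. Such a location expansion remains slow as soon as $p\ge2$.

\subsection{Multinomial logit}

In multinomial logit regression with independent Gaussian priors for the categories, the coefficients of one category given the others have a posterior of the form \eqref{eq:model}. The other categories enter only through the offsets. Consider samplers that choose a category uniformly at random and update it by one step of a Gaussian augmentation, which may depend on the other coefficients. The Dirichlet form of such a sampler is an average of conditional Dirichlet forms. Since Theorem~\ref{thm:logit} is uniform in the offsets, it applies to each of them. The P\'olya-Gamma version is therefore optimal in this class up to the factor $CL^3$, with $L$ maximized over categories.

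\section{Discussion}

For binary regression with a Gaussian prior, the search for a faster-mixing exact Gaussian augmentation can gain at most a constant factor for probit and a polylogarithmic factor for logit. A substantially faster algorithm has to leave this class. It may use a non-Gaussian conditional, or a middle move that acts on the slow directions, which is the idea behind \cite{ZFW}. It may also give up exactness of the mixture and correct the error by a Metropolis step, as in \cite{DJD}.

Exactness is essential to the proofs, which use regions of extremely small posterior probability. They say nothing about augmentations of a distribution that is merely close to $\Pi$ in total variation. The results also count iterations, and do not compare the cost of drawing different latent variables. We have not tried to optimize the constant $C$. The best possible factor for logit lies between $L$ and $L^3$, and its exact order remains open.

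\appendix
\section*{Appendix}

In Appendices A--D, $C$ denotes a universal constant that may change from line to line. For a Gaussian augmentation we write $S=\Sigma(\omega)^{1/2}$, so that given $\omega$ we have $\theta=\mu+SZ$ with $Z\sim\No(0,I)$. We use the following published results.

\begin{enumerate}
\item[(F1)] If $\theta$ has density $e^{-U}$ with $\nabla^2U\succeq M\succ0$, then $\var F\le\E(\nabla F^\T M^{-1}\nabla F)$ for bounded smooth $F$ \cite{BL}. Applied to $Z$, this gives $\cE_\cP(F)\le\E|S\nabla F(\theta)|^2$ for a Gaussian augmentation.
\item[(F2)] One-dimensional marginals of log-concave laws are log-concave. A log-concave random variable is at least its mean with probability at least $1/e$ \cite[Section 5]{LV}.
\item[(F3)] Let $\Pi$ have density $e^{-U}$ with $U:\R^p\to\R$ smooth and convex. For every probability measure $\Pi'$,
\[
\KL(\Pi'\,\|\,\Pi)\ge\inf\E\{U(\theta')-U(\theta)-\nabla U(\theta)^\T(\theta'-\theta)\},
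\]
where the infimum is over couplings of $\theta\sim\Pi$ and $\theta'\sim\Pi'$ \cite{CE}. See also \cite{BoL}.
\item[(F4)] The law $\PG(1,z)$ has density $\cosh(z/2)e^{-\nu z^2/2}$ with respect to $\PG(1,0)$. It is the law of $\sum_{j\ge1}c_jG_j$, where the $G_j$ are independent standard exponentials and $c_j^{-1}=2\pi^2(j-\frac12)^2+z^2/2$. Its mean is $\tanh(z/2)/(2z)$, and $\E e^{-u\nu}=\cosh(z/2)/\cosh\{(z^2/4+u/2)^{1/2}\}$ for $u\ge0$ \cite{PSW}.
\end{enumerate}

\section{Preparatory results}

A logit posterior has density proportional to
\begin{equation}\label{eq:class}
\exp\Big(\beta^\T\theta-\tfrac12\theta^\T Q\theta\Big)\prod_{i=1}^n\sech\{t_i(\theta)/2\},
\end{equation}
with $\beta$ as in Theorem~\ref{thm:sharp}(i). All lemmas on the logit case are proved for arbitrary $\beta\in\R^p$ and $Q\succ0$.

\begin{lemma}[Components fit under the tails]\label{lem:fit}
Let $Y:\R^p\to[0,\infty)$ be convex, and put $\Gamma=\log\E(e^{Y(\theta)}\mid\omega)$ for a Gaussian augmentation. Then
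\[
Y(\mu+Su)\le\Gamma+|u|^2/2\qquad\text{for all }u\in\R^p .
\]
\end{lemma}

\begin{proof}
Shifting $Z$ by $u$ gives $e^\Gamma=\E_Z\exp\{Y(\mu+Su+SZ)-u^\T Z-|u|^2/2\}$. Apply Jensen's inequality to the exponential and then to $Y$.
\end{proof}

\begin{lemma}\label{lem:quad}
For a Gaussian augmentation of \eqref{eq:class}, $SQS\preceq I$ almost surely. For a Gaussian augmentation of a probit posterior, $S(Q+X^\T X/2)S\preceq I$ almost surely.
\end{lemma}

\begin{proof}
In the probit case let $s_i=2y_i-1$ and $\Psi(\theta)=\theta^\T Q\theta+\sum_i\{s_it_i(\theta)\}_-^2$, where $v_-=\max(-v,0)$. Since $\Phi(v)\le e^{-v_-^2/2}$, the posterior density is at most a constant times $\exp(b^\T Q\theta-\Psi/2)$. Hence the convex function $Y=(1-\eta)\Psi/2$ has $\E e^Y<\infty$ for $0<\eta<1$, and $\Gamma<\infty$ almost surely. Apply Lemma~\ref{lem:fit} to $zu$, divide by $z^2$, and let $z\to\infty$. Then let $\eta\to0$ along a sequence. This gives
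\[
u^\T SQSu+\sum_i(s_ix_i^\T Su)_-^2\le|u|^2\qquad\text{for all }u .
\]
Averaging over $u$ and $-u$ proves the claim. For \eqref{eq:class}, use the same argument with $\Psi(\theta)=\theta^\T Q\theta$.
\end{proof}

Next let $W$ be any latent variable, not necessarily a Gaussian augmentation, and put $\cE_W(f)=\E\var(f\mid W)$. For bounded $f$ define
\begin{equation}\label{eq:smooth}
h(W)=\E\{f(\theta)\mid W\},\qquad F(\theta)=\E\{h(W)\mid\theta\},\qquad V(\theta)=\var\{h(W)\mid\theta\}.
\end{equation}

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $\cE$ be the Dirichlet form of a data augmentation kernel for $\Pi$. If $\cE(F)\le K\,\E V$ for every bounded $f$, then $\cE\le(1+K)\cE_W$ on $L^2(\Pi)$.
\end{lemma}

\begin{proof}
Conditioning on $\theta$ gives $\cE_W(f)=\E(f-h)^2=\|f-F\|_2^2+\E V$. The seminorm $\cE^{1/2}$ is dominated by $\|\cdot\|_2$. By the triangle and Cauchy--Schwarz inequalities,
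\[
\cE(f)^{1/2}\le\|f-F\|_2+(K\,\E V)^{1/2}\le(1+K)^{1/2}\cE_W(f)^{1/2}.
\]
Bounded functions are dense in $L^2(\Pi)$, and both forms are continuous.
\end{proof}

In each application, $W$ consists of $n$ conditionally independent blocks. The law of block $i$ is an exponential family whose natural parameter is a smooth function of $t_i$ and stays in the interior of the parameter space. Let $\xi_i$ be the derivative of its log density with respect to $t_i$. Given $\theta$, the scores $\xi_i$ are independent and have mean zero. Differentiation under the integral and Bessel's inequality show that $F$ is smooth and
\begin{equation}\label{eq:grad}
\nabla F=\sum_i\alpha_ix_i,\qquad \alpha_i=\E(h\xi_i\mid\theta),\qquad \sum_i\frac{\alpha_i^2}{\var(\xi_i\mid\theta)}\le V ,
\end{equation}
where terms with zero variance have $\alpha_i=0$ and are omitted.

\begin{lemma}\label{lem:pg}
If $\nu\sim\PG(1,z)$, then
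\[
\E\nu\le\frac1{2+|z|},\qquad \E e^{(2+|z|)\nu/2}\le e,\qquad \E\nu^{-1}\le8+4|z| .
\]
\end{lemma}

\begin{proof}
We use (F4). The mean is at most $\min\{1/4,1/(2|z|)\}$, which gives the first bound. For $u=(2+|z|)/2$ we have $uc_j\le(2+|z|)/(\pi^2+z^2)\le1/2$, so
\[
\E e^{u\nu}=\prod_j(1-uc_j)^{-1}\le\exp(2u\,\E\nu)\le e .
\]
Finally, substituting $v=(z^2/4+u/2)^{1/2}$,
\[
\E\nu^{-1}=\int_0^\infty\E e^{-u\nu}\,du\le\int_{|z|/2}^\infty2e^{|z|/2-v}\,4v\,dv=8+4|z| .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:probit}}

Take $W$ in \eqref{eq:smooth} to be the Albert--Chib latent vector. Its scores are centered truncated normal variables, so $\var(\xi_i\mid\theta)\le1$. By \eqref{eq:grad}, $\nabla F=X^\T\alpha$ with $|\alpha|^2\le V$. For any Gaussian augmentation, Lemma~\ref{lem:quad} gives $SX^\T XS\preceq2I$, and hence $|S\nabla F|^2\le2V$. By (F1), $\cE_\cP(F)\le2\,\E V$. Lemma~\ref{lem:smooth} completes the proof. \qed

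\section{Proof of Theorem \ref{thm:logit}}

The proof has four parts:
\begin{enumerate}
\item[(a)] a bound on the probability of crossing many walls at once;
\item[(b)] a high probability bound on $\Sigma(\omega)$;
\item[(c)] a comparison of $\cP$ with an auxiliary sampler; and
\item[(d)] a comparison of that sampler with $\cP_\PG$.
\end{enumerate}

\subsection*{Part (a): crossing the walls}

\begin{lemma}\label{lem:wall}
Let $\Pi$ have the form \eqref{eq:class}. Put $c_0=10^{-3}$ and $M=5+c_0^{-1}\log n$. There are signs $\epsilon_i\in\{-1,1\}$ such that the convex function
\[
Y(\theta)=c_0\sum_{i=1}^n\{\epsilon_it_i(\theta)-M\}_+
\]
satisfies $\E e^{Y(\theta)}\le e$.
\end{lemma}

\begin{proof}
Apply (F2) to \eqref{eq:class} with its $i$th factor removed. This shows that $t_i$ has density $q_i(t)\sech(t/2)$ under $\Pi$, with $q_i$ log-concave. Since $q_i$ is unimodal, we can choose $\epsilon_i$ so that $q_i(\epsilon_it)$ is nonincreasing for $t\ge0$. Put $v_i=\epsilon_it_i$. Conditionally on $v_i\ge0$, the variable $v_i$ is stochastically smaller than one with density $\sech(t/2)/\pi$ on $[0,\infty)$. Therefore
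\begin{equation}\label{eq:onesided}
\Pi(v_i>4)\le\frac1\pi\int_4^\infty2e^{-t/2}\,dt=\frac{4e^{-2}}\pi<0.173 .
\end{equation}

Fix $\mathcal I\subset\{1,\dots,n\}$. Let $\Pi'$ be the probability measure proportional to $\exp(c_0\sum_{i\in\mathcal I}v_i)\,\Pi$, which is log-concave, and let $m_i$ be the mean of $v_i$ under $\Pi'$. Take any coupling of $\theta\sim\Pi$ and $\theta'\sim\Pi'$. By (F2) and \eqref{eq:onesided},
\begin{equation}\label{eq:couple}
\Pp\{v_i(\theta)\le4,\ v_i(\theta')\ge m_i\}\ge e^{-1}-0.173>0.19 .
\end{equation}

Let $\psi(t)=\log\cosh(t/2)$, and put
\[
D(v',v)=\psi(v')-\psi(v)-\psi'(v)(v'-v)=\int_v^{v'}(v'-t)\psi''(t)\,dt\ge0 .
\]
For $v\le4$ and $v'\ge5$, restricting the integral to $[4,5]$ gives $D(v',v)\ge\psi''(5)(v'-5)$, and $\psi''(5)>0.0066$. With \eqref{eq:couple}, this yields
\[
\E D\{v_i(\theta'),v_i(\theta)\}\ge c_0(m_i-5)_+ .
\]
Since $\psi$ is even, the negative log density of $\Pi$ is $\sum_i\psi(v_i)$ plus a convex quadratic. The cost in (F3) is therefore at least $\sum_{i\in\mathcal I}D\{v_i(\theta'),v_i(\theta)\}$. Hence $\KL(\Pi'\,\|\,\Pi)\ge c_0\sum_{i\in\mathcal I}(m_i-5)$, and
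\[
\log\E\exp\Big(c_0\sum_{i\in\mathcal I}v_i\Big)=c_0\sum_{i\in\mathcal I}m_i-\KL(\Pi'\,\|\,\Pi)\le5c_0|\mathcal I| .
\]
The signs do not depend on $\mathcal I$, so we may sum over subsets:
\[
\E e^Y\le\sum_{\mathcal I}\E\exp\Big\{c_0\sum_{i\in\mathcal I}(v_i-M)\Big\}\le\sum_{\mathcal I}n^{-|\mathcal I|}=(1+1/n)^n\le e .\qedhere
\]
\end{proof}

\subsection*{Part (b): the size of a Gaussian step}

\begin{lemma}\label{lem:step}
There is a universal constant $C_1\ge1$ with the following property. Let $\Pi$ have the form \eqref{eq:class}, let $L$ be any number with $e^L\ge n\{e+\lmax(XQ^{-1}X^\T)\}$, and put
\[
A(\theta)=\sum_{i=1}^n\frac{x_ix_i^\T}{L+|t_i(\theta)|}.
\]
Then every Gaussian augmentation of $\Pi$ satisfies
\[
\Pp\big[\lmax\{A(\theta)\Sigma(\omega)\}>C_1L\big]\le4e^{-10L}.
\]
\end{lemma}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:wall} and the corresponding $\Gamma$ from Lemma~\ref{lem:fit}, so that $\E e^\Gamma\le e$. We work on the event
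\begin{equation}\label{eq:event}
\Gamma\le10L,\qquad |t_i(\theta)-t_i(\mu)|\le(24L)^{1/2}|Sx_i|\quad\text{for all }i .
\end{equation}
By Markov's inequality and the Gaussian tail bound, it fails with probability at most $e^{1-10L}+2ne^{-12L}\le4e^{-10L}$.

Add the inequalities of Lemma~\ref{lem:fit} for $u$ and $-u$. For each $i$, one of the two signs moves $\epsilon_it_i$ upward, so
\[
c_0\sum_i\big(|x_i^\T Su|-|t_i(\mu)|-M\big)_+\le20L+|u|^2 .
\]
Put $a_i=|t_i(\mu)|+M+20L/c_0$. Then
\begin{equation}\label{eq:hinge}
c_0\sum_i\big(|x_i^\T Su|-a_i\big)_+\le|u|^2\qquad\text{for all }u\in\R^p .
\end{equation}
Indeed, if the left side of \eqref{eq:hinge} is positive, it is smaller than the previous left side by at least $20L$.

Fix a unit vector $u$ and put $r_i=|x_i^\T Su|/a_i$. For $r_j>0$, apply \eqref{eq:hinge} to $2u/r_j$. Each index with $r_i\ge r_j$ contributes at least $a_i$ to the sum, so
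\begin{equation}\label{eq:weak}
r_j^2\sum_{i:\,r_i\ge r_j}a_i\le4/c_0 .
\end{equation}
In particular $a_jr_j^2\le4/c_0$. Maximizing over $u$ gives $|Sx_j|^2\le4a_j/c_0$. Together with \eqref{eq:event}, this implies
\[
|t_j(\mu)|\le|t_j(\theta)|+(96La_j/c_0)^{1/2}\le|t_j(\theta)|+a_j/2+48L/c_0 .
\]
Since $M\le CL$, it follows that
\begin{equation}\label{eq:ai}
1\le a_j\le C\{L+|t_j(\theta)|\}.
\end{equation}

Consider first the indices with $|t_i(\theta)|\le e^L$ and $r_i>0$. If there are any, label them $1,\dots,N$ in decreasing order of $r_i$. By \eqref{eq:ai}, $a_1+\dots+a_N\le Ce^{2L}$. Using \eqref{eq:ai} and then \eqref{eq:weak},
\begin{align*}
\sum_{j=1}^N\frac{(x_j^\T Su)^2}{L+|t_j(\theta)|}
&\le C\sum_{j=1}^Na_jr_j^2\le C\sum_{j=1}^N\frac{a_j}{a_1+\dots+a_j}\\
&\le C\Big(1+\log\frac{a_1+\dots+a_N}{a_1}\Big)\le CL .
\end{align*}
The indices with $|t_i(\theta)|>e^L$ contribute at most
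$e^{-L}|XSu|^2\le u^\T SQSu\le1$,
by the assumption on $L$ and Lemma~\ref{lem:quad}. The event \eqref{eq:event} does not depend on $u$, so on this event $SA(\theta)S\preceq C_1LI$.
\end{proof}

\subsection*{Part (c): comparison with an auxiliary sampler}

Return to $L=\log\{n(e+\rho)\}$, and set
\[
m=\lceil L\rceil,\qquad R=48C_1Lm,\qquad z_i=t_i(\theta)/R .
\]
Given $\theta$, let $W=(\eta_{ik},\nu_{ik})_{i\le n,\,k\le m}$ have independent entries, with
\[
\nu_{ik}\sim\PG(1,z_i),\qquad \Pp(\eta_{ik}=\pm1\mid\theta)=\frac{e^{\pm z_i/2}}{2\cosh(z_i/2)} .
\]
The signs $\eta_{ik}$ are included to cancel the factor $\cosh(z_i/2)$ in (F4). With respect to a fixed measure, $W$ then has density
\begin{equation}\label{eq:channel}
\prod_{i,k}\exp\big(\eta_{ik}z_i/2-\nu_{ik}z_i^2/2\big).
\end{equation}
As a function of $\theta$, this is the exponential of a quadratic with Hessian $-T_W$, where
\[
T_W=\sum_i\gamma_ix_ix_i^\T,\qquad \gamma_i=R^{-2}\sum_k\nu_{ik}.
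\]
The scores are $\xi_i=R^{-1}\sum_k(\eta_{ik}/2-z_i\nu_{ik})$. By the information identity and Lemma~\ref{lem:pg},
\begin{equation}\label{eq:scores}
\var(\xi_i\mid\theta)=\E(\gamma_i\mid\theta)\le\frac{m}{R(2R+|t_i|)},\qquad \E(\xi_i^4\mid\theta)\le C .
\end{equation}
The second bound uses $m\le R$ and $\E(e^{|z_i|\nu_{ik}/2}\mid\theta)\le e$.

\begin{lemma}\label{lem:aux}
Every Gaussian augmentation of $\Pi$ satisfies $\cE_\cP\le C\,\cE_W$.
\end{lemma}

\begin{proof}
Let $W'$ be a second copy of $W$, with $\omega,W,W'$ conditionally independent given $\theta$. Define
\[
T=T_W+T_{W'},\qquad J(\theta)=\sum_i\var(\xi_i\mid\theta)\,x_ix_i^\T,\qquad \Lambda=\lmax\{SJ(\theta)S\}.
\]
By Lemma~\ref{lem:quad},
\begin{equation}\label{eq:crude}
SX^\T XS\preceq\rho\,SQS\preceq\rho I .
\end{equation}
By \eqref{eq:scores}, $J\preceq X^\T X$ and $J\preceq A(\theta)/(48C_1L)$. The first of these gives $\Lambda\le\rho\le e^L$.

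Consider the event
\[
\cG=\big\{R(2R+|t_i|)(\gamma_i+\gamma_i')\le24m\ \text{ for all }i\big\}.
\]
The quantity on the left is $2+|z_i|$ times a sum of $2m$ independent $\PG(1,z_i)$ variables. Lemma~\ref{lem:pg} and Markov's inequality give, for every $\theta$,
\begin{equation}\label{eq:G}
\Pp(\cG^c\mid\theta)\le ne^{2m-12m}\le e^{-9L}.
\end{equation}
On $\cG$ we have $T\preceq(24m/R)A(\theta)=A(\theta)/(2C_1L)$.

We first show that, for every value of $(W,W')$,
\begin{equation}\label{eq:key}
\E(\Lambda1_\cG\mid W,W')\le2 .
\end{equation}
Conditioning on $(W,W')$ reweights the law of $(\theta,\omega)$ by two factors of the form \eqref{eq:channel}. The conditional law of $\theta$ again has the form \eqref{eq:class}, with a new $\beta$ and with $Q+T$ in place of $Q$. Given also $\omega$, the vector $\theta$ is Gaussian with covariance
\[
\Sigma_T=S(I+STS)^{-1}S .
\]
Thus $(\theta,\omega)$ is, conditionally, a Gaussian augmentation of a law of the form \eqref{eq:class}. Since $Q+T\succeq Q$, Lemma~\ref{lem:step} applies with the same $L$. Outside an event of conditional probability $4e^{-10L}$, it gives $\lmax\{A(\theta)\Sigma_T\}\le C_1L$, which is equivalent to
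\[
SA(\theta)S\preceq C_1L(I+STS).
\]
If $\cG$ also holds, the right side is at most $C_1LI+SA(\theta)S/2$. Then $SA(\theta)S\preceq2C_1LI$, and so $\Lambda\le1$. The left side of \eqref{eq:key} is therefore at most $1+4e^{-10L}e^L\le2$.

Now take a bounded $f$, define $h,F,V$ by \eqref{eq:smooth}, and put $\Delta=h(W)-h(W')$. Then $\E(\Delta^2\mid\theta)=2V$. Let $\xi=(\xi_1,\dots,\xi_n)$ be the scores of $W$. They have mean zero and are independent of $W'$ given $\theta$, so \eqref{eq:grad} can be written as
\[
\nabla F=\E(\Delta\,X^\T\xi\mid\theta).
\]
Fix $\theta$, $\omega$ and a unit vector $u$, and split this expectation according to $\cG$. The Cauchy--Schwarz inequality gives
\[
|u^\T S\nabla F|\le\big\{\Lambda\,\E(\Delta^21_\cG\mid\theta)\big\}^{1/2}
+\big\{2V\,\E\big((\xi^\T XSu)^21_{\cG^c}\mid\theta,\omega\big)\big\}^{1/2}.
\]
By \eqref{eq:crude}, \eqref{eq:scores} and \eqref{eq:G},
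\[
\E\big((\xi^\T XSu)^21_{\cG^c}\mid\theta,\omega\big)
\le\rho\,\E(|\xi|^4\mid\theta)^{1/2}\,\Pp(\cG^c\mid\theta)^{1/2}\le C\rho ne^{-9L/2}\le C .
\]
Maximize over $u$, square, and take expectations. By (F1) and the conditional independence of $\omega$ and $(W,W')$,
\[
\cE_\cP(F)\le\E|S\nabla F|^2\le2\,\E(\Lambda1_\cG\Delta^2)+C\,\E V .
\]
Since $\Delta$ is a function of $(W,W')$, inequality \eqref{eq:key} gives $\E(\Lambda1_\cG\Delta^2)\le2\,\E\Delta^2=4\,\E V$. Lemma~\ref{lem:smooth} finishes the proof.
\end{proof}

\subsection*{Part (d): comparison with the P\'olya-Gamma sampler}

Now define $h,F,V$ by \eqref{eq:smooth} using the latent vector of $\cP_\PG$, and keep $W$ for the auxiliary variable of Part (c). The Fisher information of $\PG(1,t)$ about $t$ is its mean minus $\psi''(t)$, by (F4). This is at most $1/(2+|t|)$ by Lemma~\ref{lem:pg}. So \eqref{eq:grad} gives
\begin{equation}\label{eq:pggrad}
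\nabla F=\sum_i\alpha_i(\theta)x_i,\qquad \sum_i(2+|t_i|)\alpha_i^2\le V .
\end{equation}
Given $W$, the negative log density of $\theta$ has Hessian at least $Q+T_W$. For every $v\in\R^p$,
\[
(v^\T\nabla F)^2\le\Big(\sum_i\alpha_i^2/\gamma_i\Big)\,v^\T(Q+T_W)v .
\]
Hence, by (F1),
\[
\cE_W(F)\le\E\{\nabla F^\T(Q+T_W)^{-1}\nabla F\}\le\E\sum_i\alpha_i^2\,\E(\gamma_i^{-1}\mid\theta).
\]
The harmonic--arithmetic mean inequality and Lemma~\ref{lem:pg} give
\[
\E(\gamma_i^{-1}\mid\theta)\le\frac{R^2}{m}(8+4|z_i|)\le\frac{4R^2}m(2+|t_i|).
\]
With \eqref{eq:pggrad}, we obtain $\cE_W(F)\le(4R^2/m)\,\E V$. By Lemma~\ref{lem:smooth},
\[
\cE_W\le(1+4R^2/m)\,\cE_\PG\le CL^3\,\cE_\PG .
\]
Combining this with Lemma~\ref{lem:aux} proves Theorem~\ref{thm:logit}. \qed

\section{Proof of Theorem \ref{thm:sharp}}

\noindent\textbf{Part (i).} With zero offsets, \eqref{eq:class} is $e^{\beta^\T\theta}$ times an even function, so $\E e^{-2\beta^\T\theta}=1$. For any Gaussian augmentation, Jensen's inequality gives
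\[
1=\E\exp(-2\beta^\T\mu+2\beta^\T\Sigma\beta)\ge\exp\{-2\,\E f+2\,\cE_\cP(f)\}.
\]
For P\'olya-Gamma, $\mu=\Sigma\beta$, so $\E f=\E(\beta^\T\Sigma\beta)=\cE_\PG(f)$.

\medskip
\noindent\textbf{Part (ii).} Take the prior $\No(0,1)$, and let $x_j=2^j$, $o_j=-4^j$ and $y_j=0$ for $j=1,\dots,n$. Then $L$ is of order $n$. The negative log likelihood is $\sum_j\log(1+e^{t_j})$, with $t_j=2^j\theta-4^j$. The terms with $2^j\ge2|\theta|$ sum to at most $\sum_je^{-4^j/2}\le1$. The other terms sum to at most
\[
\sum_{j:\,2^j<2|\theta|}2^j(1+|\theta|)\le4|\theta|(1+|\theta|)\le6\theta^2+2 .
\]
The likelihood therefore lies between $e^{-3-6\theta^2}$ and $1$. With $q=e^{-3}/\sqrt{13}$, it follows that, as measures,
\[
q\No(0,1/13)\le\Pi\le q^{-1}\No(0,1).
\]
Given $\theta$, set $\omega=*$ with probability $q\,\{d\No(0,1/13)/d\Pi\}(\theta)$, and set $\omega=\theta$ otherwise. Then $\theta\mid\omega=*$ is $\No(0,1/13)$, and the other conditionals are point masses. This is a Gaussian augmentation with $\cE_\cP(f)=q/13$.

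For the P\'olya-Gamma latent variables, the harmonic--arithmetic mean inequality, Lemma~\ref{lem:pg} and $\E|\theta|\le1/q$ give
\[
\cE_\PG(f)=\E\Big(1+\sum_j4^j\omega_j\Big)^{-1}
\le\frac1{n^2}\sum_j4^{-j}\big(8+4\cdot4^j+4\cdot2^j/q\big)\le\frac Cn .
\]
The ratio of the two forms is at least a constant times $n$, and hence at least $cL$. \qed

\section{Proofs of Theorem \ref{thm:imb} and Corollary \ref{cor:px}}\label{app:imb}

Write the negative log posterior density, up to a constant, as
\[
U(\theta)=\tfrac12(\theta-b)^\T Q(\theta-b)+\sum_i\ell_i(t_i),
\]
where $\ell_i\ge0$ is the negative log likelihood of observation $i$. Let $e_1$ be the first coordinate vector.

\medskip
\noindent\textbf{Part (a): location of the posterior.}
For any $\theta_*$, convexity and integration by parts give
\[
\E U(\theta)-U(\theta_*)\le\E\{\nabla U(\theta)^\T(\theta-\theta_*)\}=p .
\]
Choose $\theta_*=-(\log n)e_1$ for logit and $\theta_*=-(2\log n)^{1/2}e_1$ for probit. Each failure contributes $O(1/n)$ to $U(\theta_*)$, and each success contributes $O(\log n)$. Since $\ell_i\ge0$, we obtain
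\begin{equation}\label{eq:loc}
\E|\theta|^2\lesssim(\log n)^2\quad\text{for logit},\qquad \E|\theta|^2\lesssim\log n\quad\text{for probit}.
\end{equation}

\noindent\textbf{Part (b): width of the posterior.}
We claim that $\sum_i\E\ell_i''(t_i)\lesssim\log n$. For logit, $\ell_i''(t)\le e^t/(1+e^t)$. The identity $\E\,\partial_1U=0$ and \eqref{eq:loc} give
\[
\sum_i\E\frac{e^{t_i}}{1+e^{t_i}}=\sum_iy_i-e_1^\T Q(\E\theta-b)\lesssim\log n .
\]

For probit, let $H=\Phi'/\Phi$ and $v_i=(2y_i-1)t_i$, so that $\ell_i''(t_i)=H(v_i)\{H(v_i)+v_i\}\in(0,1)$. The function $H$ is decreasing, $H(v)+v$ is increasing, and $H(0)<1$. Therefore $H(v)\le1+|v|$ and $\ell_i''(t_i)\le\{1+(v_i)_+\}H(v_i)$. The identity $\E\,\partial_1U=0$ and \eqref{eq:loc} now give
\[
\sum_{i:\,y_i=0}\E H(v_i)=\sum_{i:\,y_i=1}\E H(v_i)-e_1^\T Q(\E\theta-b)\lesssim(\log n)^{1/2}.
\]
If $v_i\le2(\log n)^{1/2}$, then $\ell_i''(t_i)\lesssim(\log n)^{1/2}H(v_i)$. Otherwise $\ell_i''(t_i)\lesssim1/n$. The successes contribute at most $k$ in total, and the claim follows.

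Since $|x_i|\le r$, the claim implies $\lmax(\E\nabla^2U)\lesssim\log n$. Integration by parts gives $\cov(a^\T\theta,a^\T\nabla U)=|a|^2$ and $\var(a^\T\nabla U)=a^\T(\E\nabla^2U)a$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:width}
\var(a^\T\theta)\gtrsim|a|^2/\log n\qquad\text{for all }a\in\R^p .
\end{equation}

\noindent\textbf{Part (c): size of the steps.}
For logit, take $f=\beta^\T\theta$. The first coordinate of $\beta$ is $-n/2+O(1)$, and $|\beta|\lesssim n$. Theorem~\ref{thm:sharp}(i) and \eqref{eq:loc} give $\cE_\cP(f)\lesssim n\log n$, while \eqref{eq:width} gives $\var f\gtrsim n^2/\log n$.

For probit, put $N=Q+X^\T X/2$ and $f=(Ne_1)^\T\theta$. Lemma~\ref{lem:quad} gives $\Sigma\preceq N^{-1}$, so $\cE_\cP(f)\le N_{11}$. By \eqref{eq:width}, $\var f\gtrsim N_{11}^2/\log n$, and $N_{11}\ge n/2$. This proves Theorem~\ref{thm:imb}(i).

Now assume $X^\T X\succeq(n/r)I$. For probit, Lemma~\ref{lem:quad} gives $\lmax(\Sigma)\lesssim1/n$. For logit, $L$ is of order $\log n$ and $A(\theta)\succeq X^\T X/(L+r|\theta|)$. By Lemma~\ref{lem:step},
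\[
\lmax(\Sigma)\lesssim L(L+|\theta|)/n
\]
outside an event of probability $4n^{-10}$. On that event we use $\Sigma\preceq B$, from Lemma~\ref{lem:quad}. With \eqref{eq:loc}, this gives $\E\lmax(\Sigma)\lesssim(\log n)^2/n$ for both links. Since $\cE_\cP(a^\T\theta)=\E(a^\T\Sigma a)$, inequality \eqref{eq:width} proves Theorem~\ref{thm:imb}(ii).

\medskip
\noindent\textbf{Part (d): parameter expansion.}
Consider one stationary step $\theta\to\omega\to\omega'\to\theta'$ of the expanded sampler. Given $(\omega,\omega')$, the variables $a^\T\theta$ and $a^\T\theta'$ are independent Gaussians with the same mean. Also $\omega'$ has the same law as $\omega$. Hence
\[
\tfrac12\E(a^\T\theta'-a^\T\theta)^2=\E(a^\T\Sigma a)=\cE_\cP(a^\T\theta).
\]
The expanded chain is reversible, so its spectral gap is at most this quantity divided by $\var(a^\T\theta)$. Theorem~\ref{thm:imb}(ii) now gives Corollary~\ref{cor:px}. \qed

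\end{document}
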